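\documentclass{amsart}
\newcommand\R{\mathbb R}
\newcommand\T{\mathcal T}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Consistency of the combinatorial codifferential]
{A short proof of the consistency\\of the combinatorial codifferential on $1$-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodziuk and Patodi asked in 1976 whether the combinatorial codifferential,
defined by means of Whitney forms, is a consistent approximation of the
exterior codifferential.  For $1$-forms on piecewise uniform triangulations,
Arnold, Falk, Guzm\'an, and Tsogtgerel gave a positive answer in every
dimension, extending a two-dimensional result of Smits.  Their argument rests
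on a finite element superconvergence theorem of Brandts and K\v r\'\i\v zek.
We give a short, self-contained proof which needs no superconvergence
estimate.  It consists of an identity for affine forms at a single vertex and
one first order estimate.  The hypothesis of quasiuniformity is not used.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Consider a sequence of triangulations $\T_h$ of an $n$-dimensional polytope
$M\subset\R^n$, indexed by the largest simplex diameter $h$, which tends to
zero.  We write $\<\,\cdot\,,\,\cdot\,\>$ and $\|\,\cdot\,\|$ for the $L^2$
inner product and norm of functions or $1$-forms on $M$.  A square integrable
$1$-form $u$ lies in the domain of the codifferential $d^*$ if there is a
function $d^*u\in L^2(M)$ with
$$
\<d^*u,v\>=\<u,dv\>,\quad v\in H^1(M).
$$

Let $\Lambda^0_h$ be the space of continuous piecewise linear functions,
$\lambda_z\in\Lambda^0_h$ the hat function of the vertex $z$, and
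$I_hp=\sum_z p(z)\lambda_z$ the interpolant of a continuous function $p$.
The space $\Lambda^1_h$ of \emph{Whitney $1$-forms} is spanned by the forms
$\lambda_y\,d\lambda_z-\lambda_z\,d\lambda_y$.  Its elements are determined by
their integrals over the edges $[y,z]$, and the \emph{canonical projection}
onto it is
\begin{equation}\label{e:pi}
\pi_hu=\sum_{[y,z]}\Bigl(\int_y^z u\Bigr)
(\lambda_y\,d\lambda_z-\lambda_z\,d\lambda_y).
\end{equation}
Expansion in hat functions shows that
\begin{equation}\label{e:skew}
f\,dg-g\,df\in\Lambda^1_h,\quad f,g\in\Lambda^0_h.
\end{equation}
In particular, $\Lambda^1_h$ contains $d\Lambda^0_h$ and so all constant forms.
Comparing edge integrals, we also see that $\pi_h\,dp=dI_hp$ for smooth $p$.
Finally, $d^*_h:\Lambda^1_h\to\Lambda^0_h$ is defined by
$$
\<d_h^*w,v\>=\<w,dv\>,\quad w\in\Lambda^1_h,\ v\in\Lambda^0_h.
$$
When cochains are identified with Whitney forms, $d^*_h$ is the
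\emph{combinatorial codifferential} of Dodziuk and Patodi
\cite{dodziuk,dodziuk-patodi}.  Their question of consistency, in the case of
$1$-forms, is whether
\begin{equation}\label{e:consist}
\lim_{h\to0}\|d^*u-d_h^*\pi_hu\|=0
\end{equation}
for all sufficiently regular $u$ in the domain of $d^*$.

Smits \cite{smits} proved \eqref{e:consist} on surfaces, for meshes generated
by repeatedly joining the edge midpoints of each triangle.  Arnold, Falk,
Guzm\'an, and Tsogtgerel \cite[Theorem~3.7]{AFGT} proved it in all dimensions
for shape regular, quasiuniform, piecewise uniform meshes, and showed that it
can fail on other meshes.  Their starting point is the superconvergence theorem
of Brandts and K\v r\'\i\v zek \cite{BK03}, by which
$\<u-\pi_hu,dv\>=O(h^2)\|dv\|$ if $u$ is smooth, the mesh is uniform, and
$v\in\Lambda^0_h$ vanishes on the boundary.  After correcting the proof of that
theorem for $n\ge3$, they split a general $v$ into pieces to which it applies
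and a remainder supported in a thin layer.  They then show that the splitting
is stable, estimate the layer separately, and apply a global inverse
inequality.  We know of no other proof of their theorem.  Later work treats
superconvergence under different mesh conditions \cite{CWD}, and discrete
exterior calculus, where the inner product on cochains is different
\cite{ST,GP}.

The purpose of this paper is to show that the second order estimate, the
splitting, and the layer can all be dispensed with.  We need only know that
\begin{equation}\label{e:patch}
\<a-\pi_ha,d\lambda_z\>=0
\end{equation}
when the form $a$ has affine coefficients and the vertex $z$ is interior to a
uniform piece.  This lets us subtract from $u$ a different affine form at each
vertex.  We take the gradients of these forms from one smooth matrix field,
which is close to $\nabla u$ in $L^2$ and vanishes on the boundaries of the
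pieces.  All vertices are then treated alike, and the ordinary first order
interpolation estimate finishes the proof.

Two ideas are taken from the earlier work.  The cancellation behind
\eqref{e:patch}, that of an odd function on a symmetric edge patch, is the one
exploited in \cite{BK03}.  The comparison of $d_h^*\pi_hu$ with the $L^2$
projection of $d^*u$ comes from \cite{AFGT}.  No result of either paper is
assumed.

We prove \eqref{e:patch} in Section~\ref{s:affine} and the consistency theorem
in Section~\ref{s:consist}.  In Section~\ref{s:crisscross}, which is
independent of these, we note that testing with hat functions also shortens the
verification of the counterexample in \cite{AFGT}.

\section{Affine $1$-forms on uniform meshes}\label{s:affine}

We begin with the mesh condition of \cite{BK03}, in the form used in
\cite{AFGT}.  For an edge $e$, let $P_e$ be the union of the $n$-simplices that
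contain it.

\begin{defn}\label{d:uniform}
A triangulation of a polytope $K$ is \emph{uniform} if, for some basis
$e_1,\dots,e_n$ of $\R^n$, the following hold for $j=1,\dots,n$.
\begin{enumerate}
\item Each $n$-simplex has a \emph{$j$-edge}, that is, an edge parallel to
$e_j$.
\item For each $j$-edge $e\not\subset\partial K$, the set $P_e$ is symmetric
about the midpoint of $e$.
\end{enumerate}
\end{defn}

The second condition concerns $P_e$ only as a set, so we shall not assume that
the reflection maps simplices to simplices.  The next lemma, a patch test in
the language of finite elements, is the only place where uniformity enters.

\begin{lem}\label{l:patch}
If $\T_h$ is a uniform triangulation of $K$, then \eqref{e:patch} holds for
every vertex $z\notin\partial K$ and every $1$-form $a$ with affine
coefficients.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_n$ be the coordinates in the basis $e_1,\dots,e_n$.  The affine
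forms are spanned by the forms $dx_i$ and $x_i\,dx_k-x_k\,dx_i$, which $\pi_h$
reproduces by \eqref{e:skew}, together with the forms $d(x_ix_k)$.  So we may
take $a=dp$ with $p$ a quadratic monomial.  Then $a-\pi_ha=dr$, where $r=p-q$
and $q=I_hp$.  The Euclidean metric has constant coefficients in our
coordinates, so it suffices to show that
\begin{equation}\label{e:mj}
\int_K\partial_mr\,\partial_j\lambda_z=0,\quad 1\le m,j\le n.
\end{equation}
We shall use repeatedly that, on each simplex, the derivative $\partial_j$ of a
function in $\Lambda^0_h$ is its difference quotient along the unique $j$-edge.

Suppose first that $p$ does not involve $x_j$.  Then $\partial_jq=0$, and so
$\partial_jr=0$.  Since $r\in H^1(K)$ and $\lambda_z\in H^1_0(K)$, two
integrations by parts turn the integral in \eqref{e:mj} into
$\int_K\partial_jr\,\partial_m\lambda_z=0$.

Otherwise $p=x_ix_j$ for some $i$.  The function $\partial_j\lambda_z$ is a
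linear combination of the characteristic functions of the sets $P_e$, for the
$j$-edges $e$ ending at $z$.  Fix such an edge.  Its midpoint is interior to
$K$, and we may take it as the origin, because adding an affine function to $p$
does not change $r$.  We claim that $q$ is even on $P_e=-P_e$.  Granting this,
$\partial_mr$ is odd on $P_e$, so its integral there is zero, and \eqref{e:mj}
follows.

Since $p$ has the same value at both ends of $e$, we have $\partial_jq=0$ on
$P_e$.  As in the first case, $\partial_kq=0$ for $k\notin\{i,j\}$.  If $i=j$,
then $q$ is constant on $P_e$ and the claim holds.  If $i\ne j$, then $q$
vanishes on $e$, and so is a constant multiple of $x_i$ on each simplex of
$P_e$.  The two sets $P_e\cap\{\pm x_i>0\}$ are connected, as $P_e$ is a
star-shaped neighborhood of the origin.  On each of them $q/x_i$ is continuous
with finitely many values, and hence equals a constant $c_\pm$.  Now choose an
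extreme point $y$ of the convex hull of $P_e$ with $y_i>0$.  By symmetry $-y$ is
extreme too, so both are vertices, and
$$
c_+y_i=q(y)=p(y)=p(-y)=q(-y)=-c_-y_i.
$$
Thus $q=c_+|x_i|$ on $P_e$, which proves the claim.
\end{proof}

\section{Consistency on piecewise uniform meshes}\label{s:consist}

We now assume that the sequence $\T_h$ is \emph{shape regular}: the ratio of the
diameter $h_T$ of an $n$-simplex $T$ to its inradius is bounded independently of
$T$ and $h$.  Consequently $|d\lambda_z|\le Ch_T^{-1}$ on $T$.  Here and below,
$C$ depends only on $n$ and the shape regularity bound.

Returning to Cartesian coordinates, we let $H^\ell\Lambda^1$ be the space of
$1$-forms with coefficients in the Sobolev space $H^\ell$, and $\nabla u$ the
matrix of first derivatives of the coefficients of $u$.  We write
$\|\,\cdot\,\|_m$ and $|\,\cdot\,|_m$ for the $H^m$ norm and seminorm, and a
subscript $T$ restricts the integration to $T$.  Throughout, $\ell$ is the least
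integer greater than $(n-1)/2$.  By the Sobolev trace theorem \cite{AF},
restriction to an edge $e$ of $T$ is bounded from $H^\ell(T)$ to $L^2(e)$, so
$\pi_h$ is defined on $H^\ell\Lambda^1$.

We need the usual interpolation estimate (cf.\ \cite[Lemma~3.1]{AFGT}), and
include its proof.

\begin{lem}\label{l:interp}
For each $n$-simplex $T$ of $\T_h$ and each $w\in H^\ell\Lambda^1(T)$,
$$
\|w-\pi_hw\|_T\le C\sum_{m=1}^\ell h_T^m|w|_{m,T}.
$$
\end{lem}

\begin{proof}
The inequality is invariant under dilation, so let $h_T=1$.  Then $T$ is the
image of a fixed simplex under an affine map with bi-Lipschitz constant at most
$C$, and the trace and Poincar\'e inequalities hold on $T$ with uniform
constants.  The trace inequality and \eqref{e:pi} give
$\|w-\pi_hw\|_T\le C\|w\|_{\ell,T}$.  Subtracting from $w$ its mean value leaves
the left side unchanged, and Poincar\'e's inequality then bounds the right side
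by $C\sum_{m=1}^\ell|w|_{m,T}$.
\end{proof}

\begin{defn}
The sequence $\T_h$ is \emph{piecewise uniform} if $M$ is the union of finitely
many fixed $n$-dimensional polytopes $K$ with disjoint interiors, and each
$\T_h$ restricts to a uniform triangulation of each $K$.
\end{defn}

The definition in \cite{AFGT} is the case in which the pieces $K$ are the
simplices of a triangulation.  The following theorem therefore contains
\cite[Theorem~3.7]{AFGT}.

\begin{thm}\label{t:main}
Let $\T_h$ be a shape regular, piecewise uniform sequence of triangulations of
$M$.  Then every $u\in H^\ell\Lambda^1(M)$ in the domain of $d^*$ satisfies
$$
\lim_{h\to0}\|d^*u-d_h^*\pi_hu\|=0.
$$
\end{thm}

\begin{proof}
Let $Q_h$ be the $L^2$ projection onto $\Lambda^0_h$.  We have
$\|f-Q_hf\|\le\|f-I_hf\|\to0$ for uniformly continuous $f$, and so $Q_hf\to f$
for all $f\in L^2(M)$ by density.  It is thus enough to show that
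$v_h=Q_hd^*u-d_h^*\pi_hu\in\Lambda^0_h$ tends to zero.

Let $S$ be the union of the boundaries of the pieces $K$, and let $G$ be a
smooth $n\times n$ matrix field with compact support in $M\setminus S$.  For
each vertex $z$, let $a_z$ be the $1$-form with linear coefficients such that
$\nabla a_z=G(z)$.  Then $\<a_z-\pi_ha_z,d\lambda_z\>=0$ at \emph{every} vertex:
by Lemma~\ref{l:patch} if $z\notin S$, and because $a_z=0$ if $z\in S$.  Hence,
by the definitions of $d^*$ and $d^*_h$,
\begin{equation}\label{e:identity}
\|v_h\|^2=\<u-\pi_hu,dv_h\>
=\sum_T\sum_{z\in T}\<(1-\pi_h)(u-a_z),v_h(z)\,d\lambda_z\>_T,
\end{equation}
where $T$ runs over the $n$-simplices and $z$ over the $n+1$ vertices of $T$.

Let $h\le1$.  The second derivatives of $a_z$ vanish, so Lemma~\ref{l:interp}
gives
$$
\|(1-\pi_h)(u-a_z)\|_T\le Ch_T\bigl(\|\nabla u-G(z)\|_T+h\|u\|_{\ell,T}\bigr).
$$
Since $v_h$ is affine on $T$, we have $|T|^{1/2}|v_h(z)|\le C\|v_h\|_T$, and so
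$$
\|v_h(z)\,d\lambda_z\|_T\le Ch_T^{-1}\|v_h\|_T.
$$
The powers of $h_T$ cancel.  Applying the Cauchy--Schwarz inequality in
\eqref{e:identity}, we obtain
\begin{equation}\label{e:bound}
\|v_h\|\le C\Bigl(\sum_T\sum_{z\in T}\|\nabla u-G(z)\|_T^2\Bigr)^{1/2}
+Ch\|u\|_\ell.
\end{equation}
As $G$ is uniformly continuous, it follows that
$$
\limsup_{h\to0}\|v_h\|\le C\|\nabla u-G\|.
$$
But $S$ is closed and has measure zero, so the fields $G$ are dense in $L^2$,
and the right side can be made as small as we like.
\end{proof}

\begin{remark}
The derivation of \eqref{e:bound} uses nothing about $G$ except that it vanishes
on $S$.  If $u$ is smooth up to the boundary, we may take $G=\nabla u$ off $S$.
The terms with $z\notin S$ then add up to $O(h^2)$.  The others add up to
$O(h)$, since the simplices meeting $S$ have total volume $O(h)$.  This recovers
the rate $O(h^{1/2})$ indicated in \cite[Remark~3.8]{AFGT}.
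\end{remark}

\section{Inconsistency on crisscross meshes}\label{s:crisscross}

The example in \cite[Section~2]{AFGT} shows that piecewise uniformity cannot
simply be omitted from Theorem~\ref{t:main}.  It is verified there through an
explicit formula for $d_h^*\pi_hu$.  One of the computations used to check that
formula is already enough, when combined with Bessel's inequality.

Divide $M=[-1,1]^2$ into squares of side $h$, and cut each square along both
diagonals.  Let $u=dp$ with $p=x-x^3/3$.  The normal component of $u$ vanishes
on $\partial M$, so $u$ is in the domain of $d^*$, and $d^*u=2x$.  If
$z=(\xi,\eta)$ is the center of a square, then $\|d\lambda_z\|^2=4$, and
$\<d\lambda_y,d\lambda_z\>=-1$ for each corner $y$ of the square.  Therefore
$$
\<d_h^*\pi_hu,\lambda_z\>=\<dI_hp,d\lambda_z\>
=4p(\xi)-2p(\xi+h/2)-2p(\xi-h/2)=\xi h^2,
$$
whereas $\<d^*u,\lambda_z\>=2\xi h^2/3$.  The hat functions of the centers are
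mutually orthogonal, with $\|\lambda_z\|^2=h^2/6$.  Summing over the centers, we
conclude that
$$
\|d^*u-d_h^*\pi_hu\|^2\ge\sum_z\frac{(\xi h^2/3)^2}{h^2/6}
=\frac23\sum_z\xi^2h^2\longrightarrow\frac23\int_Mx^2=\frac89.
$$

\end{document}
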